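# A short proof of the Calderón–Zygmund estimate for double phase equations with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the gradient estimate of Song and Youn for equations modelled on $-\operatorname{div}(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu$. A truncation of the solution is compared directly with a solution of a frozen equation. The proof uses no regularity theory for double phase problems and makes no distinction between phases. It also covers the singular range $2-1/n<p<2$, and its multiplicative constants do not depend on the solution or on $a$.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and let $\mu$ be a finite signed Borel measure on $\Omega$, extended by zero. Let $0\le a\in C^{0,\alpha}(\Omega)$ with $\alpha\in(0,1]$, and assume
$$
2-\frac1n<p\le n,\qquad p<q,\qquad \frac{q-1}{p-1}<1+\frac{\alpha}{n-1}. \tag{1}
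$$
Put $h(x,t)=t^{p-1}+a(x)t^{q-1}$ and $H(x,t)=t\,h(x,t)$. Let $A:\Omega\times\mathbb R^n\to\mathbb R^n$ be continuous and, for $z\neq0$, of class $C^1$ in $z$, with
$$
\begin{aligned}
|A(x,z)|+|z|\,|\partial_zA(x,z)|&\le L\,h(x,|z|),\\
\partial_zA(x,z)\xi\cdot\xi&\ge\nu\,|z|^{-1}h(x,|z|)\,|\xi|^2,\\
|A(x,z)-A(x',z)|&\le L\,|a(x)-a(x')|\,|z|^{q-1},
\end{aligned}\tag{2}
$$
where $0<\nu\le L$. As usual, $W_0^{1,H}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the reflexive Musielak–Orlicz–Sobolev space $W^{1,H}(\Omega)$.

A *SOLA* of the problem
$$
-\operatorname{div}A(x,Du)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
$$
is a distributional solution that is the $W^{1,1}$-limit of weak solutions $u_j\in W^{1,H}_0(\Omega)$ with data $\mu_j\in L^\infty(\Omega)$, where $\mu_j\rightharpoonup\mu$ weakly* and
$$
\limsup_{j}|\mu_j|(B)\le|\mu|(\overline B)\quad\text{for every ball }B\subset\mathbb R^n. \tag{3}
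$$
We write $\langle f\rangle_B$ for the mean of $f$ over $B$, and $\mathbf M_1\mu(x)=\sup_{r>0}r^{1-n}|\mu|(B_r(x))$.

**Theorem.** *Assume (1) and (2). Let $u$ be a SOLA, let $U=h(\cdot,|Du|)$, and let $\gamma\in(1,\infty)$. There is $R_0\in(0,1)$, depending only on $n,p,q,\nu,L,\alpha,[a]_\alpha,|\mu|(\Omega)$ and $\gamma$, such that*
$$
\langle U^\gamma\rangle_{B_R}^{1/\gamma}\le c\,\langle U\rangle_{B_{2R}}+c_\gamma\,\big\langle(\mathbf M_1\mu)^\gamma\big\rangle_{B_{2R}}^{1/\gamma} \tag{4}
$$
*whenever $B_{2R}\Subset\Omega$ and $2R<R_0$. Here $c=c(n,p,q,\nu,L)$ and $c_\gamma=c_\gamma(n,p,q,\nu,L,\gamma)$. In particular, $\mathbf M_1\mu\in L^\gamma_{\rm loc}(\Omega)$ implies $h(\cdot,|Du|)\in L^\gamma_{\rm loc}(\Omega)$.*

### Previous results

For $p$-Laplacian growth, estimates of this type are due to Mingione [M] and Phuc [P]. Song and Youn [SY, Theorem 1.2] proved the theorem for $2\le p\le n$. Song, Youn and Zatorska-Goldstein [SYZ] extended their method to $2-1/n<p<2$. In both papers $c$ and $c_\gamma$ also depend on $a$ and on a Lebesgue norm of $Du$.

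The proof in [SY] compares $u_j$ with a solution of the homogeneous double phase equation. It then compares that solution with a solution of the equation frozen at a maximum point of $a$. The second comparison requires an $L^q$ gradient bound for the intermediate solution. This comes from the higher integrability theorem of Colombo and Mingione [CM], whose constants have to be reworked by an iterated reverse Hölder inequality below the energy exponent. The $p$-phase and the $(p,q)$-phase are treated separately, at three different thresholds.

More recently, Baroni [B2] proved a pointwise bound for $U$ by its local mean, the truncated Riesz potential of $|\mu|$, and an additive constant. Together with the Muckenhoupt–Wheeden inequality [MW], this gives another route to the last assertion of the theorem. That route rests on a quantitative decay estimate for the excess of the flux.

### What is new

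The contribution of this paper is the proof. It has **one comparison and no case distinction between phases**. It needs no intermediate double phase problem, no fractional differentiability, no Gehring lemma, no iteration of exponents and no excess decay. The only regularity theorem it quotes is the classical interior Lipschitz bound (5) for autonomous equations, which is also used in [SY] and [SYZ]. As by-products, the degenerate and singular ranges are treated together, and $c,c_\gamma$ are independent of $u$ and $a$.

The comparison rests on three observations.

1. After rescaling, a high truncation $w$ of $u_j$ has controlled energy and solves the homogeneous equation up to a small measure.
2. If we freeze at a *minimum* point of $a$, then $w$ is automatically an admissible boundary datum for the frozen problem.
3. The freezing error can be evaluated on the frozen solution, which is Lipschitz in the interior. A logarithmic cutoff and Hardy's inequality remove the boundary layer.

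Freezing at the minimum of $a$ appears in [BCM], and harmonic approximation of truncated solutions with measure data appears in [KM]. Other borrowed ideas are credited where they are used.

## 2. Preliminaries

The letter $c$ denotes constants depending only on $n,p,q,\nu,L$. We write $T_t(y)=\max\{-t,\min\{y,t\}\}$. By (1) and $\alpha\le1$, we can fix $s=s(n,p,q)$ with
$$
\max\{1,q-1\}<s<\frac{n(p-1)}{n-1}\le p.
$$
We put $\|f\|_{s,B}=\langle|f|^s\rangle_B^{1/s}$.

**The Lipschitz bound.** Let $g(t)=bt^{p-1}+a_0t^{q-1}$ with constants $b>0$ and $a_0\ge0$, and let $G(t)=tg(t)$. Suppose that $A_0=A_0(z)$ satisfies the first two lines of (2) with $g$ in place of $h$. Then every weak solution $v\in W^{1,G}(B_{2r})$ of $\operatorname{div}A_0(Dv)=0$ satisfies
$$
\sup_{B_r}|Dv|\le c\,\langle|Dv|\rangle_{B_{2r}}. \tag{5}
$$
This is Lieberman's estimate [L]; see also [B1, Lemma 4.1] and [An, Theorem 4.1]. The constant is independent of $b$ and $a_0$ because $p-1\le tg'(t)/g(t)\le q-1$. On a ball, $W^{1,G}$ is just $W^{1,q}$ if $a_0>0$ and $W^{1,p}$ if $a_0=0$.

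**Test functions.** Let $f\in W_0^{1,H}(\Omega)$. Let $\Phi$ be bounded and Lipschitz on $\Omega\times\mathbb R$, with $\Phi(\cdot,0)$ compactly supported in $\Omega$. Then $\Phi(\cdot,f)\in W_0^{1,H}(\Omega)$. Indeed, take $f_i\in C_c^\infty(\Omega)$ converging to $f$ in $W^{1,H}$. The functions $\Phi(\cdot,f_i)$ are Lipschitz with compact support, are bounded in the reflexive space $W^{1,H}_0(\Omega)$, and converge to $\Phi(\cdot,f)$ in $L^1$. All our test functions for the double phase equation have this form.

The following lemma is a form of the Boccardo–Gallouët argument [BG].

**Lemma 1.** *Let $B$ be a ball of radius $r$, let $f\in W^{1,s}(B)$, and let $F\ge0$ be measurable. Suppose that*
$$
\int_{B\cap\{|f-\langle f\rangle_B|<t\}}F\le Et\qquad\text{for all }t\ge r .
$$
*Then*
$$
\|F^{1/p}\|_{s,B}^p\le cEr^{1-n}\big(1+\|Df\|_{s,B}\big).
$$
*In particular, if $F=|Df|^p$, then $\|Df\|_{s,B}^{p-1}\le1+cEr^{1-n}$.*

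*Proof.* By scaling, assume $r=1$ and $\langle f\rangle_B=0$. Put
$$
\Lambda=1+\|Df\|_{s,B},\qquad \Theta=\max\{\Lambda,|f|\},\qquad \vartheta=\frac{n(p-s)}{n-s}.
$$
The choice of $s$ gives $\vartheta>1$, and $\vartheta s/(p-s)=s^*:=ns/(n-s)$. By Fubini's theorem,
$$
\int_BF\,\Theta^{-\vartheta}=\vartheta\int_\Lambda^\infty t^{-\vartheta-1}\int_{B\cap\{|f|<t\}}F\,dx\,dt\le cE\Lambda^{1-\vartheta}.
$$
The Sobolev–Poincaré inequality gives $\|\Theta\|_{L^{s^*}(B)}\le c\Lambda$. Hence, by Hölder's inequality,
$$
\Big(\int_BF^{s/p}\Big)^{p/s}\le\|\Theta\|_{L^{s^*}(B)}^\vartheta\int_BF\,\Theta^{-\vartheta}\le cE\Lambda .\qquad\square
$$

## 3. The comparison at unit scale

In this section we work on $\overline{B_5}=\overline{B_5(0)}$ with rescaled data. Let $b,\delta\in(0,1]$ and
$$
h(x,t)=bt^{p-1}+a(x)t^{q-1},\qquad a_0\le a\le a_0+\delta,\qquad a_0=a(x_0)=1-b
$$
for some $x_0\in\overline{B_5}$. Let $A$ satisfy (2) with this $h$. Put $H=th$, and let $A_0,g,G$ be $A,h,H$ frozen at $x_0$. Then
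$$
h(x,t)\le2(1+t^{q-1}),\qquad G(t)\le H(x,t),\qquad t^p\le G(t)\ \text{ for }t\ge1. \tag{6}
$$
Ellipticity gives the standard monotonicity inequality
$$
\mathcal F(x,z,z'):=(A(x,z)-A(x,z'))\cdot(z-z')\ge\frac1c\,H(x,|z|+|z'|)\,\frac{|z-z'|^2}{(|z|+|z'|)^2}.
$$
In particular, $A(x,z)\cdot z\ge H(x,|z|)/c$. If $|z|>1+2|z'|$, then $|z-z'|\ge(|z|+|z'|)/3$, so $\mathcal F\ge|z|^p/c$ by (6). Thus, for all $z,z'$,
$$
|z|\le1+2|z'|+c\,\mathcal F(x,z,z')^{1/p}. \tag{7}
$$

Let $u\in W^{1,H}(B_5)$ and $\mu\in L^\infty(B_5)$. Call $\varphi$ *admissible* if $\varphi=\Phi(\cdot,u)$, where $\Phi$ is bounded, Lipschitz, and zero for $x$ outside a compact subset of $B_5$. We assume that
$$
\int A(x,Du)\cdot D\varphi=\int\varphi\mu\qquad\text{for all admissible }\varphi .
$$

**Proposition 2.** *There is $N=N(n,p,q,\nu,L)\ge1$ with the following property. For every $\varepsilon>0$ there is $\delta=\delta(n,p,q,\nu,L,\varepsilon)\in(0,1]$ such that, in the setting above,*
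$$
\langle h(\cdot,|Du|)\rangle_{B_5}\le1\ \text{ and }\ |\mu|(B_5)\le\delta
\quad\Longrightarrow\quad
\big\langle(h(\cdot,|Du|)-N)_+\big\rangle_{B_1}\le\varepsilon .
$$

*Proof.* We may assume $\langle u\rangle_{B_4}=0$. We use a truncation level $k\ge1$, to be chosen before $\delta$. Constants $C_k$ depend only on $k$ and $n,p,q,\nu,L$.

**Step 1: basic bounds.** Test with $\eta\,T_tu$, where $\eta$ is a cutoff between $B_4$ and $B_5$. This gives
$$
\int_{B_4\cap\{|u|<t\}}H(x,|Du|)\le ct\Big(|\mu|(B_5)+\int_{B_5}h(x,|Du|)\Big)\le ct. \tag{8}
$$
By (6), Lemma 1 applies with $f=u$, $F=|Du|^p$ and $E=c$. Together with the Poincaré and Chebyshev inequalities, it gives
$$
\|Du\|_{s,B_4}\le c,\qquad |B_4\cap\{|u|>k\}|\le c/k. \tag{9}
$$
Put $\beta=1-(q-1)/s\in(0,1)$. By (6), (9) and Hölder's inequality,
$$
\int_Sh(x,|Du|)\le c\,|S|^\beta\qquad\text{for every measurable }S\subset B_4. \tag{10}
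$$

**Step 2: the truncation is almost a solution.** Let $w=T_ku$. We claim that every admissible $\varphi$ supported in $B_3$ satisfies
$$
\int A(x,Dw)\cdot D\varphi\le(\delta+ck^{-\beta})\,\|\varphi\|_{L^\infty}. \tag{11}
$$
This is a local version of a familiar property of renormalized solutions [DMOP].

To prove it, assume $\|\varphi\|_{L^\infty}=1$ and let $\eta$ now be a cutoff between $B_3$ and $B_4$. For $\ell>0$ put $\chi=T_1(\ell(u-w))$, which vanishes on $\{|u|\le k\}$. Test the equation with $(1-|\chi|)\varphi+\chi\eta$. This function is bounded by $1$ in absolute value, and its gradient is
$$
(1-|\chi|)D\varphi+\chi D\eta+\ell\,(\eta-\varphi\operatorname{sgn}u)\,\mathbf 1_{\{k<|u|<k+1/\ell\}}\,Du .
$$
Since $\eta\ge|\varphi|$, the last term has nonnegative scalar product with $A(x,Du)$. Dropping it and using (9) and (10), we get
$$
\int(1-|\chi|)\,A(x,Du)\cdot D\varphi\le\delta+c\int_{B_4\cap\{|u|>k\}}h(x,|Du|)\le\delta+ck^{-\beta}.
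$$
As $\ell\to\infty$, we have $(1-|\chi|)A(x,Du)\to A(x,Dw)$ a.e. Dominated convergence proves (11).

**Step 3: comparison with the frozen equation.** By (8) and $G\le H$, we have $\int_{B_3}G(|Dw|)\le ck$. The theory of monotone operators provides $v\in w+W_0^{1,G}(B_3)$ with $\operatorname{div}A_0(Dv)=0$. Put $f=w-v$ and $d(x)=3-|x|$.

Testing the frozen equation with $f$ and using Young's inequality gives $\int_{B_3}G(|Dv|)\le ck$. Hardy's inequality, with exponent $p$ and (if $a_0>0$) with exponent $q$, gives $\int_{B_3}G(|f|/d)\le c\int_{B_3}G(|Df|)$. Hence
$$
\int_{B_3}\Big(G(|Dw|)+G(|Dv|)+G(|f|/d)\Big)\le ck. \tag{12}
$$

On $B_3$ define the cutoff
$$
\zeta=\min\big\{1,\,(1+k^{-2}\log d)_+\big\}.
$$
It equals $1$ on $B_2$, vanishes where $d\le e^{-k^2}$, and satisfies $|D\zeta|\le k^{-2}/d$. By (6) and (12), $\int_{B_3}|Dv|\le ck$, so (5) gives $|Dv|\le ck\,d^{-n}$. Therefore
$$
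|Dv|+|D\zeta|\le C_k\quad\text{on }\operatorname{supp}\zeta. \tag{13}
$$

Let $m=\langle f\rangle_{B_2}$, let $t\ge1$, and put $\psi=T_t(f-m)+T_t(m)$. Then
$$
|\psi|\le\min\{2t,|f|\},\qquad D\psi=\mathbf 1_{\{|f-m|<t\}}Df.
$$
The function $\zeta\psi$ is admissible because $v$ is locally Lipschitz. It also lies in $W_0^{1,G}(B_3)$, so $\int A_0(Dv)\cdot D(\zeta\psi)=0$. With $F=\mathcal F(x,Dw,Dv)\ge0$, we therefore have the identity
$$
\begin{aligned}
\int_{\{|f-m|<t\}}\zeta F
={}&\int A(x,Dw)\cdot D(\zeta\psi)+\int\zeta\,\big(A_0(Dv)-A(x,Dv)\big)\cdot D\psi\\
&+\int\psi\,\big(A_0(Dv)-A(x,Dw)\big)\cdot D\zeta\;=:\;I_1+I_2+I_3 .
\end{aligned}
$$
By (11), $I_1\le2t(\delta+ck^{-\beta})$. By (2), (13) and (9),
$$
I_2\le L\delta\int\zeta\,|Dv|^{q-1}\big(|Dw|+|Dv|\big)\le C_k\delta .
$$
For $I_3$ we use $h(x,y)\le g(y)+\delta y^{q-1}$ and $g(y)y'\le G(y)+G(y')$ for $y,y'\ge0$. With (12), (13) and (9), these give
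$$
I_3\le\frac{L}{k^2}\int_{B_3}\big(g(|Dv|)+g(|Dw|)\big)\frac{|f|}{d}+C_k\delta t\int_{B_3}|Dw|^{q-1}\le\frac ck+C_k\delta t .
$$
Altogether,
$$
\int_{B_2\cap\{|f-m|<t\}}F\le Et\quad\text{for all }t\ge1,\qquad\text{where }E=ck^{-\beta}+C_k\delta. \tag{14}
$$

**Step 4: conclusion.** Our choice of $k$ and $\delta$ will ensure $E\le1$. Let $X=\|F^{1/p}\|_{s,B_2}$. By (7), $|Df|\le1+3|Dw|+cF^{1/p}$, so (9) gives $\|Df\|_{s,B_2}\le c(1+X)$. By Lemma 1 and (14), $X$ is finite and
$$
X^p\le cE\big(1+\|Df\|_{s,B_2}\big)\le cE(1+X).
$$
Hence $X\le c$, and then $X^p\le cE$. It follows that $\|Dv\|_{s,B_2}\le c$. Now (5) gives
$$
\sup_{B_1}|Dv|\le c,
$$
with a constant **independent of $k$**.

Using (7) in the other direction, we get $|Dw|\le c(1+F^{1/p})$ on $B_1$. So there is $N=N(n,p,q,\nu,L)\ge1$ such that $h(x,|Du|)\le N$ a.e. on $B_1\setminus S$, where
$$
S=B_1\cap\big(\{|u|>k\}\cup\{F>1\}\big).
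$$
By (9) and Chebyshev's inequality, $|S|\le c/k+cE^{s/p}$. Thus (10) gives
$$
\big\langle(h(\cdot,|Du|)-N)_+\big\rangle_{B_1}\le c\,\big(k^{-1}+E^{s/p}\big)^\beta .
$$
Choose first $k$ large and then $\delta$ small, so that $E\le1$ and the right-hand side is at most $\varepsilon$. $\square$

## 4. Scaling and passage to the limit

We return to the setting of the theorem, with $N$ as in Proposition 2.

**Proposition 3.** *For every $\varepsilon>0$ there are a constant $K=K(n,p,q,\nu,L,\varepsilon)$ and a radius $R_0\in(0,1)$, the latter depending also on $\alpha,[a]_\alpha,|\mu|(\Omega)$, such that*
$$
\big\langle(U-N\langle U\rangle_{5B})_+\big\rangle_B\le\varepsilon\langle U\rangle_{5B}+K\inf_B\mathbf M_1\mu \tag{15}
$$
*for every ball $B$ of radius $r$ with $5B\Subset\Omega$ and $5r\le R_0$.*

*Proof.* Let $M=1+|\mu|(\Omega)$. By (3) we may assume $|\mu_j|(\Omega)\le M$ for all $j$. Test the equation for $u_j$ with $T_t(u_j-m)+T_t(m)$, where $m=\langle u_j\rangle_{5B}$. This gives $\int_{\{|u_j-m|<t\}}|Du_j|^p\le cMt$. Since $r\le1$, Lemma 1 yields
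$$
Y:=\|Du_j\|_{s,5B}\le c\,(Mr^{1-n})^{1/(p-1)}. \tag{16}
$$
As $s>q-1$ and $Du_j\to Du$ in measure, Vitali's convergence theorem shows that $U_j:=h(\cdot,|Du_j|)\to U$ in $L^1(5B)$.

Take $\delta$ from Proposition 2 and let $\omega=\operatorname{osc}_{5B}a$. The last condition in (1) says exactly that
$$
\sigma:=\alpha-(n-1)\frac{q-p}{p-1}>0 .
$$
By (16), we can therefore fix $R_0$, with the stated dependence, so that
$$
\omega\,Y^{q-p}\le c\,[a]_\alpha M^{\frac{q-p}{p-1}}R_0^\sigma\le\delta/2. \tag{17}
$$

Let $\lambda=\langle U_j\rangle_{5B}$. We claim that
$$
\big\langle(U_j-N\lambda)_+\big\rangle_B\le\varepsilon\lambda+5^n\delta^{-1}r^{1-n}|\mu_j|(5B). \tag{18}
$$
The left-hand side is at most $5^n\lambda$, so we may assume $r^{1-n}|\mu_j|(5B)<\delta\lambda$.

Let $x_0$ minimize $a$ over $\overline{5B}$, and define $\tau>0$ by $h(x_0,\tau)=\lambda$. By Hölder's inequality and (17),
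$$
\lambda\le Y^{p-1}+(a(x_0)+\omega)Y^{q-1}\le2h(x_0,Y)\le h\big(x_0,2^{1/(p-1)}Y\big).
$$
Thus $\tau\le2^{1/(p-1)}Y$. Since $q-p\le p-1$ by (1), estimate (17) gives $\omega\tau^{q-p}\le\delta$.

Write $x=x_B+ry$, where $x_B$ is the centre of $B$, and set
$$
\tilde u(y)=\frac{u_j(x)}{r\tau},\qquad \tilde A(y,z)=\frac{A(x,\tau z)}{\lambda},\qquad \tilde\mu(y)=\frac{r\mu_j(x)}{\lambda}.
$$
Then $-\operatorname{div}\tilde A(y,D\tilde u)=\tilde\mu$, and admissible test functions are allowed by Section 2. The field $\tilde A$ satisfies (2), with the same $\nu$ and $L$, for
$$
\tilde h(y,t)=\frac{h(x,\tau t)}{\lambda}=bt^{p-1}+\tilde a(y)t^{q-1},\qquad b=\frac{\tau^{p-1}}\lambda,\quad \tilde a(y)=\frac{a(x)\tau^{q-1}}\lambda .
$$
On $\overline{B_5}$ we have $b+\min\tilde a=1$ and $\operatorname{osc}\tilde a=b\,\omega\tau^{q-p}\le\delta$. Moreover, $\langle\tilde h(\cdot,|D\tilde u|)\rangle_{B_5}=1$ and $|\tilde\mu|(B_5)\le\delta$. Proposition 2 applies and proves (18).

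Now let $j\to\infty$ in (18) and use (3). For every $x\in B$ we have $\overline{5B}\subset B_{6r}(x)$, so
$$
r^{1-n}|\mu|(\overline{5B})\le6^{n-1}\inf_B\mathbf M_1\mu .
$$
This gives (15) with $K=30^n/\delta$. $\square$

## 5. A real-variable lemma and the end of the proof

It remains to run a level set argument in the style of Caffarelli–Peral [CP] and Acerbi–Mingione [AM]. We include it to show that the first constant in (4) does not depend on $\gamma$. We localize with a power of the distance to the boundary, a device from Iwaniec's treatment of Gehring's lemma [I].

**Lemma 4.** *For $N\ge1$ and $\gamma>1$ there is $\varepsilon=\varepsilon(n,N,\gamma)>0$ with the following property. Suppose that $0\le U\in L^1(B_{2R})$ and $0\le V\in L^\gamma(B_{2R})$ satisfy*
$$
\big\langle(U-N\langle U\rangle_{5B})_+\big\rangle_B\le\varepsilon\Big(\langle U\rangle_{5B}+\inf_BV\Big) \tag{19}
$$
*for every ball $B$ with $5B\subset B_{2R}$. Then*
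$$
\langle U^\gamma\rangle_{B_R}^{1/\gamma}\le c(n)\Big(N\langle U\rangle_{B_{2R}}+\langle V^\gamma\rangle_{B_{2R}}^{1/\gamma}\Big).
$$

*Proof.* We may assume that $B_{2R}$ is the unit ball $B_1$. Put
$$
d(x)=(1-|x|)_+,\qquad W=d^nU,\qquad \lambda_0=51^n\langle U\rangle_{B_1},\qquad Q=3^nN,
$$
and extend $W$ and $V$ by zero. If $\rho\ge d(x)/50$, then $d\le51\rho$ on $B_\rho(x)$, and so $\langle W\rangle_{B_\rho(x)}\le\lambda_0$.

Fix $\lambda>\lambda_0$. For each Lebesgue point $x$ of $W$ with $W(x)>\lambda$, there is a largest $\rho$ with $\langle W\rangle_{B_\rho(x)}=\lambda$, and it satisfies $\rho<d(x)/50$. By Vitali's covering lemma, there are countably many disjoint balls $B^i$ of this kind such that the balls $5B^i$ cover $\{W>\lambda\}$ up to a null set.

On $25B^i$, the function $d$ lies between $1/2$ and $3/2$ times its value at the centre. Hence $25B^i\subset B_1$, and $m_i:=\sup_{25B^i}d^n\le1$ satisfies
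$$
m_i\langle U\rangle_{25B^i}\le3^n\langle W\rangle_{25B^i}\le3^n\lambda .
$$
Apply (19) with $B=5B^i$ and multiply by $m_i$. This gives
$$
\int_{5B^i}(W-Q\lambda)_+\le5^n\varepsilon\int_{B^i}(3^n\lambda+V).
$$
We have $V\le\lambda+(V-\lambda)_+$. Also $\lambda|B^i|\le2\int_{B^i}(W-\lambda/2)_+$, because $\langle W\rangle_{B^i}=\lambda$. Summing over $i$, we obtain, with $c_0=c_0(n)$,
$$
\int(W-Q\lambda)_+\le c_0\varepsilon\Big(\int(W-\lambda/2)_++\int(V-\lambda)_+\Big)\qquad(\lambda>\lambda_0).
$$
For $\lambda\le\lambda_0$, the left-hand side is at most $|B_1|\lambda_0$.

The quantity
$$
J(T)=\gamma(\gamma-1)\int_0^T\lambda^{\gamma-2}\int(W-\lambda)_+\,dx\,d\lambda
$$
is finite, and it increases to $\int W^\gamma$ as $T\to\infty$. Multiply the preceding bounds by $\gamma(\gamma-1)\lambda^{\gamma-2}$ and integrate over $0<\lambda<T/Q$. We get
$$
Q^{1-\gamma}J(T)\le\gamma|B_1|\lambda_0^\gamma+c_0\varepsilon\Big(2^{\gamma-1}J(T)+\int V^\gamma\Big).
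$$
Choose $\varepsilon$ so that $c_0\varepsilon(2Q)^{\gamma-1}=1/2$. Absorb $J(T)$ and let $T\to\infty$. Since $2\gamma\le3^\gamma$, this gives
$$
\langle W^\gamma\rangle_{B_1}\le(3Q\lambda_0)^\gamma+\langle V^\gamma\rangle_{B_1}.
$$
The lemma follows because $U\le2^nW$ on $B_{1/2}$. $\square$

**Proof of the theorem.** Take $N$ from Proposition 2, then $\varepsilon=\varepsilon(n,N,\gamma)$ from Lemma 4, and then $K$ and $R_0$ from Proposition 3. Let $B_{2R}\Subset\Omega$ with $2R<R_0$. We may assume $\mathbf M_1\mu\in L^\gamma(B_{2R})$, since otherwise (4) is trivial.

By (15), hypothesis (19) holds with $V=(K/\varepsilon)\mathbf M_1\mu$. Lemma 4 gives (4) with $c=c(n)N$ and $c_\gamma=c(n)K/\varepsilon$. The last assertion follows by covering a compact subset of $\Omega$ with finitely many such balls $B_R$. $\square$

## References

[AM] E. Acerbi, G. Mingione, *Gradient estimates for a class of parabolic systems*, Duke Math. J. 136 (2007), 285–320.

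[An] C. A. Antonini, *Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type*, arXiv:2601.07140.

[B1] P. Baroni, *Riesz potential estimates for a general class of quasilinear equations*, Calc. Var. Partial Differential Equations 53 (2015), 803–846.

[B2] P. Baroni, *Potential theory for double phase equations with measure data*, arXiv:2611.22684.

[BCM] P. Baroni, M. Colombo, G. Mingione, *Regularity for general functionals with double phase*, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 62.

[BG] L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[CM] M. Colombo, G. Mingione, *Regularity for double phase variational problems*, Arch. Ration. Mech. Anal. 215 (2015), 443–496.

[CP] L. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998), 1–21.

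[DMOP] G. Dal Maso, F. Murat, L. Orsina, A. Prignet, *Renormalized solutions of elliptic equations with general measure data*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 741–808.

[I] T. Iwaniec, *The Gehring lemma*, in: Quasiconformal Mappings and Analysis, Springer, 1998, 181–204.

[KM] T. Kuusi, G. Mingione, *Vectorial nonlinear potential theory*, J. Eur. Math. Soc. 20 (2018), 929–1004.

[L] G. M. Lieberman, *The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations*, Comm. Partial Differential Equations 16 (1991), 311–361.

[M] G. Mingione, *Gradient estimates below the duality exponent*, Math. Ann. 346 (2010), 571–627.

[MW] B. Muckenhoupt, R. Wheeden, *Weighted norm inequalities for fractional integrals*, Trans. Amer. Math. Soc. 192 (1974), 261–274.

[P] N. C. Phuc, *Nonlinear Muckenhoupt–Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations*, Adv. Math. 250 (2014), 387–419.

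[SY] K. Song, Y. Youn, *Gradient estimates for degenerate elliptic measure data problems with double phase*, arXiv:2605.02470.

[SYZ] K. Song, Y. Youn, A. Zatorska-Goldstein, *Gradient estimates for singular elliptic measure data problems with double phase*, arXiv:2605.18235.
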